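\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{On convex functionals on Wasserstein space}
\author{Claude}
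\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(M)$ be the Wasserstein space of a closed Riemannian manifold $M$.
We show that if $P(M)$ has any nonconstant lower semicontinuous geodesically
convex functional that is bounded on bounded families of smooth densities,
then $M$ has nonnegative Ricci curvature in a weighted sense. No assumption is
made on the form of the functional. The weighted condition is equivalent to
the existence of arbitrarily large convex subsets of $P(M)$ that avoid a fixed
Dirac measure.
\end{abstract}

\maketitle

\section{Introduction} \label{section1}

Let $M$ be a closed connected Riemannian manifold of dimension $n \ge 2$, and
let $P(M)$ be its space of probability measures with the metric $W_2$. Our
general reference for optimal transport is \cite{Villani}.

The curvature of $M$ is visible in $P(M)$ in two ways. First, $M$ has
nonnegative sectional curvature exactly when $P(M)$ has nonnegative Alexandrov
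curvature \cite{Lott-Villani,Sturm2006}. This led to the study of the tangent
cones of $P(M)$ \cite{Aussedat,Gigli,Lott}. Second, $M$ has nonnegative Ricci
curvature exactly when the entropy
$\Ent(\rho \dvol) = \int_M \rho \log \rho \, \dvol$ is convex along the
geodesics of $P(M)$ \cite{CMS,Otto-Villani,Renesse-Sturm}. The
Lott-Sturm-Villani definition of Ricci curvature for metric measure spaces
rests on this second fact.

Unlike the first statement, the second involves a functional that has been
selected in advance. One would like to know whether Ricci curvature appears
because of this selection, or whether it is imposed by the geometry of $P(M)$
itself. For instance, could some other functional be convex when $M$ is
hyperbolic? We show that a Ricci curvature condition is imposed by the
geometry.

We call a subset of $P(M)$ {\em convex} if any two of its points are joined by
some minimizing geodesic inside it. A functional
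$F : P(M) \rightarrow \R \cup \{\infty\}$ is {\em convex} if any two measures
are joined by some minimizing geodesic $\{\mu_t\}_{t \in [0,1]}$ with
$F(\mu_t) \le (1-t) F(\mu_0) + t F(\mu_1)$ for all $t$.

A functional that is finite at only one point is convex, so one needs to assume
that $F$ is finite fairly often. Write $W_\infty(\mu,\nu) \le \epsilon$ if
$\mu$ can be transported to $\nu$ with no mass moving farther than $\epsilon$.
Say that $C \subset P(M)$ is {\em $\epsilon$-dense} if for each $\mu \in P(M)$
there is a $\nu \in C$ with $W_\infty(\mu,\nu) \le \epsilon$. Say that $F$ is
{\em regular} if for each $\epsilon > 0$, some sublevel set
$\{F \le \lambda\}$ with $\lambda < \infty$ is $\epsilon$-dense. The convex
combinations of finitely many suitable bump functions form an $\epsilon$-dense
set. Hence $F$ is regular as soon as it is bounded above on each
$C^\infty$-bounded family of smooth densities. This covers the entropy, the
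R\'enyi entropies, the Fisher information and all bounded functionals.

By a {\em Ricci weight} we mean a continuous function
$u : M \rightarrow [0,\infty)$, not identically zero, such that
\begin{equation} \label{weight}
(u \circ \gamma)'' + \frac1n \Ric(\gamma',\gamma') \, (u \circ \gamma) \ge 0
\end{equation}
in the sense of distributions, along every geodesic $\gamma$. The constant
function $1$ is a Ricci weight if and only if $\Ric \ge 0$. When $u$ is smooth
and positive, (\ref{weight}) says that $(M, u^{-n} \dvol)$ has nonnegative
Bakry-\'Emery Ricci tensor with effective dimension zero, in the sense of
\cite{Milman,Ohta2018}.

\begin{theorem} \label{main}
If there is a nonconstant, lower semicontinuous, regular, convex functional on
$P(M)$ then $M$ has a Ricci weight.

Conversely, such a functional exists if $\Ric \ge 0$, or if there is a smooth
positive function $u$ for which $n \Hess u + u \Ric$ is positive definite.
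\end{theorem}

\begin{corollary} \label{corollary}
Suppose that $M$ is Einstein, or homogeneous, or has nonpositive scalar
curvature. Then $P(M)$ has a nonconstant, lower semicontinuous, regular, convex
functional if and only if $\Ric \ge 0$.
\end{corollary}

In particular, on a closed hyperbolic manifold all of these functionals are
constant. The two directions of Theorem \ref{main} differ by the passage from a
weak inequality to a strict one. For convex sets there is no gap.

\begin{theorem} \label{sets}
The following are equivalent.
\begin{enumerate}
\item $M$ has a Ricci weight.
\item There is an $x \in M$ such that for every $\epsilon > 0$, some closed
convex $\epsilon$-dense subset of $P(M)$ does not contain $\delta_x$.
\item There is an $N$ such that for every $\epsilon > 0$, some closed convex
$\epsilon$-dense subset of $P(M)$ omits a measure supported on at most $N$
points.
\end{enumerate}
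\end{theorem}

Thus in the absence of a Ricci weight, repeated displacement interpolation,
starting from the densities below a large fixed bound, comes arbitrarily close
to every Dirac measure.

Convexity along Wasserstein geodesics was introduced by McCann \cite{McCann}.
To our knowledge, all earlier deductions of a Ricci bound from it concern
functionals given by an explicit formula. Von Renesse and Sturm treated the
entropy \cite{Renesse-Sturm}, and Sturm treated general internal energies with
a potential \cite{Sturm2005}. Ohta-Takatsu and Ohta treated the entropies
associated to negative effective dimension \cite{Ohta2016,Ohta-Takatsu}, and
the converse part of Theorem \ref{main} is essentially contained in their
work. Lenze recently proved that the metric space $P(M)$ determines $M$
\cite{Lenze}. Arbitrary continuous convex functionals on $P_2(\R^n)$ were
studied by Cavagnari-Savar\'e-Sodini \cite{CSS}, and differentiable ones by
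Parker \cite{Parker}. From \cite{CSS} we take the idea that when $n \ge 2$,
atoms can be moved past one another along paths that are locally minimizing.
In our case the functional may be infinite at every finitely supported measure.

The proof takes place in tangent cones. By \cite[Theorem 1.1]{Lott}, the
tangent cone of $P(M)$ at a measure supported on $\{x_1,\ldots,x_N\}$ is a
weighted product of the spaces $P_2(T_{x_i}M)$. We rescale a sequence of convex
sets at such a measure, and ask which subsets of $T_{x_i}M$ can hold the mass
near $x_i$. As $x_i$ moves, these subsets are carried along by Jacobi fields,
which involve the full curvature tensor. The main step, Proposition
\ref{rearrange}, shows that convexity alone lets one cut up the mass and
reassemble it in any ellipsoid of comparable volume. Because of this, only the
determinant of the Jacobi fields matters, and hence only the Ricci curvature.

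The paper is organized as follows. Section \ref{section2} explains where
(\ref{weight}) comes from and constructs convex sets and functionals from it.
In Section \ref{section3} we go in the other direction and prove the results
stated above. Its last subsection characterizes the usual Bakry-\'Emery bounds
in terms of bounded perturbations of the entropy.

\section{Ricci weights} \label{section2}

Any minimizing geodesic $\{\mu_t\}_{t \in [0,1]}$ in $P(M)$ has the form
$\mu_t = (e_t)_* \Pi$. Here $\Pi$ is a probability measure on the minimizing
geodesics $\gamma : [0,1] \rightarrow M$, $e_t(\gamma) = \gamma(t)$, and
$(e_0,e_1)_* \Pi$ is an optimal plan \cite[Proposition 2.10]{Lott-Villani}.

Suppose that $\mu_0$ and $\mu_1$ are absolutely continuous. Then
$\mu_t = \rho_t \dvol$, and we have the following form of the Jacobian
inequality \cite{CMS}, \cite[Chapters 11 and 14]{Villani}. To $\Pi$-almost
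every $\gamma$ one can assign a smooth positive function $\ell$ on $[0,1]$ with
\begin{equation} \label{jacobian}
\ell'' + \frac1n \Ric(\gamma',\gamma') \, \ell \le 0,
\end{equation}
so that for each $t$, we have $\rho_t(\gamma(t)) = \ell(t)^{-n}$ almost surely.

One can think of $\ell$ as the spacing between neighboring particles. A
constraint $\ell \ge u$ on the spacing will propagate from the endpoints if $u$
satisfies the inequality opposite to (\ref{jacobian}), which is (\ref{weight}).

\begin{proposition} \label{construct}
a. Let $u$ be a Ricci weight and let $C_\Lambda$ be the closure of
$\{\rho \dvol \in P(M) : \rho u^n \le \Lambda\}$. Then $C_\Lambda$ is convex,
and does not contain $\delta_x$ if $u(x) > 0$. Given $\epsilon > 0$, it is
$\epsilon$-dense for large $\Lambda$. \\
b. Suppose that $u$ is smooth and positive, and $n \Hess u + u \Ric$ is
positive definite. Put
$F(\rho \dvol) = \int_M (\rho u^n)^{q/n} \rho \, \dvol$, with $F = \infty$ on
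measures that are not absolutely continuous. If $q$ is large then $F$ is
nonconstant, lower semicontinuous, regular and convex.
\end{proposition}
\begin{proof}
a. Write $u$ for $u \circ \gamma$. From (\ref{weight}) and (\ref{jacobian}),
\begin{equation}
\left( \ell^2 (u/\ell)' \right)' = \ell u'' - u \ell'' \ge 0.
\end{equation}
So $u/\ell$ is a convex function of the parameter $\int \ell^{-2} dt$, and is
bounded by the larger of its endpoint values. This shows that the condition
$\rho u^n \le \Lambda$ defines a convex set. Its closure is convex because
$P(M)$ is compact. Every $\mu \in C_\Lambda$ satisfies
$u^n \mu \le \Lambda \dvol$, which excludes $\delta_x$ when $u(x)>0$. Finally,
$C_\Lambda$ contains all densities bounded by $\Lambda / \max u^n$.

b. Only the convexity needs proof. Choose $\delta > 0$ and $A$ with
$u^{-1} \Hess u + \frac1n \Ric \ge \delta$ and $|\nabla \log u| \le A$. Put
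$w = \log(u/\ell)$. Then
\begin{equation}
w'' = \frac{u''}{u} - \frac{\ell''}{\ell} + (w')^2 - 2 w' \frac{u'}{u}
\ge \delta |\gamma'|^2 - 2A |\gamma'| \, |w'|.
\end{equation}
If $q > A^2/\delta$ then $w'' + q (w')^2 \ge 0$, so $e^{qw}$ is convex. Since
$F(\mu_t) = \int e^{q w(t)} \, d\Pi$, the claim follows.
\end{proof}

\begin{example}
Let $\theta$ be the distance from a point of the round unit sphere $S^n$, and
put $a^2 = (n-1)/n$. Let $u = \max(\cos(a\theta), 0)$. The Hessian of
$\cos(a\theta)$ has eigenvalues $-a^2 \cos(a\theta)$ and
$-a \sin(a\theta) \cot\theta$. Using $\tan(a\theta) \le a \tan\theta$ for
$\theta < \pi/2$, one checks that $u$ is a Ricci weight. It is supported in
$\{\theta < 3\pi/4\}$. Hence any $M$ that contains an isometric copy of this
cap has a Ricci weight, whatever the rest of $M$ looks like.
\end{example}

We will produce Ricci weights through an integrated form of (\ref{weight}). Let
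$\gamma : [0,1] \rightarrow M$ be a geodesic whose length $h$ is small. Define
linear maps $J_i(t) : T_{\gamma(i)}M \rightarrow T_{\gamma(t)}M$ by saying that
the Jacobi field with endpoint values $\xi_0$ and $\xi_1$ is
$J_0(t) \xi_0 + J_1(t) \xi_1$. Put $j_i(t) = |\det J_i(t)|^{1/n}$. Up to
normalization, these are the volume distortion coefficients of \cite{CMS}.

In a parallel frame, with $R = R(\cdot,\gamma')\gamma'$, the Jacobi equation
gives $J_1(t) = t \left( I + \frac16 (1-t^2) R + O((1-t)h^3) \right)$. The same
holds for $J_0$ with $t$ replaced by $1-t$. Hence
\begin{equation} \label{j1}
j_0(t) = 1-t + O(t(1-t)h^2), \qquad j_1(t) = t + O(t(1-t)h^2)
\end{equation}
and
\begin{equation} \label{j2}
j_i(1/2) = \frac12 + \frac{1}{16n} \Ric(\gamma',\gamma') + O(h^3).
\end{equation}

We will also use the fact that if $Z \subset M$ is finite then almost every
unit tangent vector generates a complete geodesic that misses $Z$. Indeed, the
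other vectors lie in the image of an $n$-dimensional manifold, and $n < 2n-1$.

\begin{lemma} \label{criterion}
Let $Z \subset M$ be finite and let $u : M - Z \rightarrow [0,\infty)$ be
bounded. Suppose that each point of $M-Z$ has a neighborhood in which every
minimizing geodesic $\gamma$ satisfies
\begin{equation} \label{integrated}
u(\gamma(t)) \le j_0(t) u(\gamma(0)) + j_1(t) u(\gamma(1)), \qquad 0<t<1.
\end{equation}
Then $u$ is identically zero or extends to a Ricci weight.
\end{lemma}
\begin{proof}
By (\ref{j1}), there is an $A$ such that along any unit speed geodesic in
$M-Z$, the function $u(\gamma(s)) + As^2$ is locally convex, and so convex. Fix
$s_0 > 0$ with $2s_0$ less than the injectivity radius. As $u$ is bounded,
there is an $L$ such that $u \circ \gamma$ is $L$-Lipschitz on $[-s_0,s_0]$
whenever $\gamma([-2s_0,2s_0])$ misses $Z$. At a given point of $M-Z$, this
excludes only finitely many directions. Given nearby points $x,x' \in M-Z$, we
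can therefore find $y$ arbitrarily close to $x$ with
$|u(x)-u(y)| \le L \, d(x,y)$ and $|u(x')-u(y)| \le L \, d(x',y)$. It follows
that $u$ extends to a Lipschitz function on $M$.

Along a compact unit speed geodesic segment in $M-Z$, equations (\ref{j2}) and
(\ref{integrated}) give
\[
u(\gamma(s+\tau)) + u(\gamma(s-\tau)) - 2u(\gamma(s)) +
\frac{\tau^2}{n} \Ric(\gamma',\gamma') \, u(\gamma(s)) \ge - O(\tau^3).
\]
Integrating against a nonnegative test function, dividing by $\tau^2$ and
letting $\tau \rightarrow 0$, we obtain (\ref{weight}) on this segment. Any
geodesic segment is a limit of segments in $M-Z$.
\end{proof}

\section{Convex sets} \label{section3}

\subsection{Transport between clusters}

Let $\mu = \sum_a \mu_a$ and $\nu = \sum_a \nu_a$ be finite sums of nonnegative
measures, where $\mu_a$ and $\nu_a$ have the same mass. Given an optimal plan
$\pi$ from $\mu$ to $\nu$, put
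\[
d\pi_{ab}(p,q) = \frac{d\mu_a}{d\mu}(p) \, \frac{d\nu_b}{d\nu}(q) \, d\pi(p,q).
\]
We say that $\pi$ {\em respects the labels} if $\pi_{ab} = 0$ for $a \neq b$.

\begin{lemma} \label{labels}
a. Suppose that $(p,q) \in \supp(\pi_{ab})$ with $a \neq b$. Then there are
distinct labels $a_1 = a, a_2 = b, \ldots, a_l$ and pairs
$(p_i,q_{i+1}) \in \supp(\pi_{a_i a_{i+1}})$, with indices taken modulo $l$ and
$(p_1,q_2) = (p,q)$, such that
\begin{equation} \label{cycle}
\sum_i d^2(p_i,q_{i+1}) \le \sum_i d^2(p_i,q_i).
\end{equation}
b. Suppose that there is a $\delta$ such that for $p \in \supp(\mu_a)$ and
$q \in \supp(\nu_b)$, we have $d(p,q) < \delta$ if $a=b$, and
$d(p,q) > \delta$ if $a \neq b$. Then $\pi$ respects the labels.
\end{lemma}
\begin{proof}
The masses of the $\pi_{ab}$'s form a flow on the set of labels, in which the
inflow at each label equals the outflow. So each edge with positive flow lies
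on a directed cycle of such edges. Inequality (\ref{cycle}) is the cyclical
monotonicity of $\supp(\pi)$ \cite[Theorem 5.10]{Villani}. Part b follows,
since $p_i \in \supp(\mu_{a_i})$ and $q_i \in \supp(\nu_{a_i})$.
\end{proof}

\subsection{Convex sets in tangent cones} \label{subsection3.2}

In this subsection we fix closed convex sets $C_k \subset P(M)$ and numbers
$0 < r_k \le \epsilon_k$, with $\epsilon_k \rightarrow 0$, such that $C_k$ is
$\epsilon_k$-dense. The symbol $o(1)$ refers to $k \rightarrow \infty$.

A {\em cluster} consists of a point $x \in M$, a nonempty compact set
$K \subset T_xM$ and a sequence of masses $m^k \ge 0$. A finite family of
clusters $(x_a, K_a, \{m_a^k\})$ is {\em attainable} if there are measures
$\mu^k = \sum_a \mu_a^k \in C_k$ such that $\mu_a^k$ has mass $m_a^k$, and its
support lies within distance $o(r_k)$ of $\exp_{x_a}(r_k K_a)$. We say that
$\{\mu^k\}$ {\em realizes} the family. Attainability is preserved when the
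$K_a$'s are enlarged. By a diagonal argument, it is also preserved under
Hausdorff limits of the $K_a$'s.

We will work on one cluster at a time. Fix a finite, possibly empty, family of
{\em passive} clusters. Their base points are distinct and form a set $Z$, and
their sets $K$ are convex. Let $m^k$ be one minus their total mass. For
$x \in M-Z$, we say that $K \subset T_xM$ is attainable if $(x,K,\{m^k\})$,
together with the passive clusters, is attainable. We use the same language for
a family $(K_a)$ of subsets of $T_xM$, with given masses $m_a^k$ that add up to
$m^k$.

For a tuple $y = (y_a)$ of vectors in $T_xM$, put $|y| = \max_a |y_a|$ and
$\sep(y) = \min_{a \neq b} |y_a - y_b|$. Balls $B(y_a,\varrho)$ are closed.

\begin{lemma} \label{interpolate}
a. Each point of $M-Z$ has a neighborhood with the following property. If
$\gamma$ is a minimizing geodesic in it, and $K_0 \subset T_{\gamma(0)}M$ and
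$K_1 \subset T_{\gamma(1)}M$ are attainable, then
$J_0(t) K_0 + J_1(t) K_1$ is attainable. \\
b. Suppose that the families $(B(y_a,\varrho))$ and $(B(y'_a,\varrho))$ in
$T_xM$ are attainable with the same masses, and that
$2|y-y'| + 4\varrho < \sep(y)$. Then the family
$\left( B \left( \frac12 (y_a+y'_a), \varrho \right) \right)$ is attainable
with these masses.
\end{lemma}
\begin{proof}
Join realizations of the two given families by a geodesic in $C_k$. If the
neighborhood in part a is small, and $k$ is large, then by Lemma
\ref{labels}.b the mass of each passive cluster is sent to the same passive
cluster. The remaining mass is then sent to the remaining mass.

The time-$t$ point of the geodesic from $\exp_{\gamma(0)}(r_k \xi_0)$ to
$\exp_{\gamma(1)}(r_k \xi_1)$ is
\begin{equation} \label{midpoint}
\exp_{\gamma(t)} \left( r_k J_0(t) \xi_0 + r_k J_1(t) \xi_1 + O(r_k^2) \right),
\end{equation}
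uniformly for bounded $\xi_0$ and $\xi_1$. When $\gamma$ is constant, we have
$J_0(t) = (1-t)I$ and $J_1(t) = tI$. So the passive clusters, being convex, are
preserved. Part a follows.

For part b, consider the part of the optimal plan that takes place near $x$. It
is again optimal. After dividing by $r_k$, distances between points with the
same label are at most $|y-y'| + 2\varrho + o(1)$. Distances between points
with different labels are at least $\sep(y) - |y-y'| - 2\varrho - o(1)$. By
Lemma \ref{labels}.b the labels are respected, and we apply (\ref{midpoint}).
\end{proof}

The next lemma is where the $\epsilon_k$-density is used. It says that the
pieces of a cluster can be pulled apart without being thickened.

\begin{lemma} \label{expand}
Let $(K_a)$ be an attainable family in $T_xM$. Let $w_a \in T_xM$ be distinct
vectors, with Voronoi cells
\[
V_a = \{ \xi \in T_xM \: : \: |\xi - w_a| \le |\xi - w_b|
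\text{ for all } b \}.
\]
Suppose that for some $\Lambda > 0$, we have $K_a \subset \Lambda V_a$ for all
$a$. Put $K'_a = \Lambda V_a \cap \bigcup_b K_b$. Then for every $s > 0$, the
family $(K'_a + s w_a)$ is attainable with the same masses.
\end{lemma}
\begin{proof}
Let $\{\mu^k\}$ be a realization, and fix a small $\tau > 0$. Consider the
measure with atoms of mass $m_a^k$ at the points $\exp_x(\tau w_a)$, and with
the passive masses placed at the points of $Z$. Choose $\nu^k \in C_k$ within
$W_\infty$-distance $\epsilon_k$ of it, and label its mass accordingly. Follow
a geodesic in $C_k$ from $\mu^k$ to $\nu^k$ up to the time
$t_k = s r_k / \tau$. We claim that the resulting measures realize the new
family, when each particle is given the label of its destination.

If $\tau$ is small enough then by Lemma \ref{labels}.b, for large $k$ each
passive cluster stays near its base point. By time $t_k$, its mass has moved
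$O(t_k \epsilon_k) = o(r_k)$.

Now consider a particle that starts at $p = \exp_x(r_k \xi)$ and has a
destination $q$ with label $b$. Then $q = \exp_x(v)$ with
$v = \tau w_b + o(1)$. At time $t_k$, the particle is at
$\exp_x(r_k (\xi + s w_b + o(1)))$. It remains to show that $\xi$ is within
$o(1)$ of $K'_b$, uniformly over the support of the plan.

This is clear if $(p,q) \in \supp(\pi_{bb})$. Suppose that
$(p,q) \in \supp(\pi_{ab})$ with $a \neq b$. Take the cycle given by Lemma
\ref{labels}.a and write $p_i = \exp_x(r_k \xi_i)$. We substitute
\[
d^2(\exp_x(r_k \xi), \exp_x(v)) = |v|^2 - 2 r_k \langle \xi, v \rangle +
O(r_k^2)
\]
into (\ref{cycle}). The terms $|v|^2$ cancel, leaving
$\sum_i \langle \xi_i, w_{a_{i+1}} - w_{a_i} \rangle \ge - o(1)$.
Equivalently,
\begin{equation}
\sum_i \left( |\xi_i - \Lambda w_{a_{i+1}}|^2 - |\xi_i - \Lambda w_{a_i}|^2
\right) \le o(1).
\end{equation}
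Each summand is at least $-o(1)$, because $\xi_i$ is within $o(1)$ of
$K_{a_i} \subset \Lambda V_{a_i}$. So the first summand tends to zero. Hence
any limit point of such vectors $\xi = \xi_1$ lies in $K_a$ and is equidistant
from $\Lambda w_a$ and $\Lambda w_b$. It therefore lies in
$K_a \cap \Lambda V_b \subset K'_b$. The claim follows by compactness.
\end{proof}

Let ${\mathcal E}_x$ be the set of solid ellipsoids in $T_xM$, centered at the
origin, that have the same volume as the unit ball.

\begin{proposition} \label{rearrange}
There is a constant $c = c(n)$ such that if the unit ball of $T_xM$ is
attainable then $cE$ is attainable for every $E \in {\mathcal E}_x$.
\end{proposition}
\begin{proof}
Identify $T_xM$ with $\R^n$. Let $L \ge 2$ be an integer. Divide $[-1,1]^n$
into $L^n$ equal closed cubes $Q_a$, with centers $z_a$, and put
$\varrho = \sqrt{n}/L$. Then $Q_a \subset B(z_a,\varrho)$. By cutting up a
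realization of the unit ball, we obtain masses $m_a^k$ for which the family
$(Q_a)$ is attainable. Keeping these masses, put
\[
D = \left\{ y = (y_a) \: : \: \text{the family } (B(y_a,\varrho))
\text{ is attainable} \right\}.
\]
Let $X$ be the space of tuples $y$ with distinct entries. It is connected,
since $n \ge 2$.

We first claim that for each compact set $X_0 \subset X$, there is a
$\Lambda_0$ such that
\begin{equation} \label{far}
\Lambda X_0 \subset D \quad \text{for all } \Lambda \ge \Lambda_0.
\end{equation}
Let $Y$ be the set of $y \in X$ such that $\Lambda y \in D$ for arbitrarily
large $\Lambda$. The Voronoi cell of $z_a$ meets $[-1,1]^n$ in $Q_a$. So Lemma
\ref{expand}, with $w = z$, shows that $(1+s)z \in D$ for all $s > 0$. Hence
$z \in Y$.

Given $y \in X$, put $\delta = \sep(y)/10$. Suppose that there is a $y' \in Y$
with $|y'-y| \le \delta$. Choose $\Lambda' \ge \varrho/\delta$ with
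$p = \Lambda' y' \in D$. For any $y''$ with $|y''-y| \le \delta$, and any
$\Lambda \ge |p|/\delta$, put $w = y'' - p/\Lambda$. Then
$|w-y| \le 2\delta$. If $\xi \in B(p_a,\varrho)$ then
$|\xi/\Lambda' - y_a| \le 2\delta$, so for $b \neq a$,
\[
|\xi/\Lambda' - w_a| \le 4\delta < 6\delta \le |\xi/\Lambda' - w_b|.
\]
Thus $B(p_a,\varrho)$ lies in $\Lambda' V_a$ and misses $\Lambda' V_b$. Lemma
\ref{expand} gives $\Lambda y'' = p + \Lambda w \in D$. This shows that $Y$ is
open and closed in $X$, so $Y = X$. It also shows that the threshold for
$\Lambda$ is locally uniform, which proves (\ref{far}).

Next, we claim that
\begin{equation} \label{near}
y \in D \quad \text{whenever } \sep(y) \ge 6\varrho.
\end{equation}
Choose a $2$-plane in $\R^n$ on which the $y_a$'s have distinct orthogonal
projections, and identify it with $\C$. Write $y = y^P + y^\perp$, where $y^P$
is the tuple of projections. For $\zeta \in \C$ with $|\zeta| \ge 1$, put
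$y(\zeta) = \zeta y^P + y^\perp$. Then
\[
\sep(y(\zeta)) \ge \max \left( 6\varrho, \: |\zeta| \sep(y^P) \right).
\]
As $|\zeta| \rightarrow \infty$, the tuple $y(\zeta)/|\zeta|$ approaches the
compact subset $\{e^{i\theta} y^P\}_{\theta \in \R}$ of $X$. By (\ref{far}),
there is an $R_0$ such that $y(\zeta) \in D$ whenever $|\zeta| \ge R_0$.

Choose $\sigma > 0$ with $12 \sigma |y^P| < \sep(y^P)$. The tuple $y(\zeta)$ is
the midpoint of $y_+ = y((1+i\sigma)\zeta)$ and $y_- = y((1-i\sigma)\zeta)$. We
have
\[
2|y_+ - y_-| + 4\varrho = 4\sigma |\zeta| \, |y^P| + 4\varrho <
\frac13 \sep(y_+) + \frac23 \sep(y_+).
\]
By Lemma \ref{interpolate}.b, if $y_+$ and $y_-$ are in $D$ then so is
$y(\zeta)$. We can therefore replace $R_0$ by
$\max(1, R_0/\sqrt{1+\sigma^2})$. After finitely many such steps we find that
$y = y(1) \in D$, which proves (\ref{near}).

Finally, choose $c$ so that the ball of radius $c/2$ has volume greater than
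$(6\sqrt{n})^n$. Given $E \in {\mathcal E}_x$, if $L$ is large then
$\frac{c}{2} E$ contains at least $L^n$ points of the lattice
$6\varrho \Z^n$, and also contains $B(0,\varrho)$. Take the $y_a$'s among these
lattice points. By (\ref{near}), the family $(B(y_a,\varrho))$ is attainable.
Its union lies in $cE$.
\end{proof}

\begin{proposition} \label{shrink}
Suppose that $M$ has no Ricci weight. If the unit ball of $T_xM$ is attainable
for every $x \in M-Z$ then $\{0\} \subset T_xM$ is attainable for every
$x \in M-Z$.
\end{proposition}
\begin{proof}
For $x \in M-Z$, put
\begin{equation}
u(x) = \inf \{ s > 0 \: : \: sE \text{ is attainable for every }
E \in {\mathcal E}_x \}.
\end{equation}
By Proposition \ref{rearrange}, $u \le c$. Passing to a Hausdorff limit, we see
that $u(x) E$ is attainable for every $E \in {\mathcal E}_x$.

Let $\gamma$ be as in Lemma \ref{interpolate}.a and let $0<t<1$. Given
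$E \in {\mathcal E}_{\gamma(t)}$, put
\begin{equation} \label{ellipsoids}
E_i = j_i(t) \, J_i(t)^{-1} E \in {\mathcal E}_{\gamma(i)}, \qquad i = 0,1.
\end{equation}
Lemma \ref{interpolate}.a, applied to the sets $u(\gamma(i)) E_i$, shows that
\[
\left( j_0(t) u(\gamma(0)) + j_1(t) u(\gamma(1)) \right) E
\]
is attainable. As $E$ was arbitrary, $u$ satisfies (\ref{integrated}). By Lemma
\ref{criterion}, $u = 0$.
\end{proof}

\subsection{Finitely supported measures}

Let $P_N(M)$ be the set of probability measures supported on at most $N$
points. If $C \subset P(M)$ is closed then the distance
$W_\infty(\beta, C) = \inf_{\mu \in C} W_\infty(\beta,\mu)$ is achieved,
because $C$ is compact and $W_\infty$ is lower semicontinuous.

\begin{proposition} \label{atoms}
Suppose that $M$ has no Ricci weight. Then for each $N$ there is an
$\epsilon > 0$ such that every closed convex $\epsilon$-dense subset of $P(M)$
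contains $P_N(M)$.
\end{proposition}
\begin{proof}
Suppose not, and let $N \ge 1$ be the first value for which the statement
fails. Then there are closed convex $\epsilon_k$-dense sets $C_k$, with
$\epsilon_k \rightarrow 0$, that contain $P_{N-1}(M)$ but not $P_N(M)$. Put
\begin{equation}
r_k = \sup_{\beta \in P_N(M)} W_\infty(\beta, C_k) \in (0,\epsilon_k].
\end{equation}
Choose $\beta^k = \sum_{i=1}^N m_i^k \delta_{x_i^k}$ with
\begin{equation} \label{worst}
W_\infty(\beta^k, C_k) \ge \frac34 r_k.
\end{equation}
It has exactly $N$ atoms.

We first show that these atoms stay apart. Choose $\delta_0 > 0$, much smaller
than the injectivity radius, so that for each $p \in M$ the map
$h_p = \exp_p \circ \frac12 \exp_p^{-1}$ is $\frac23$-Lipschitz on
$B(p,3\delta_0)$. Put $\delta_1 = 100^{-N^2} \delta_0$. Suppose that
$r_k < \delta_1$ and that two atoms of $\beta^k$ are within distance $\delta_1$
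of each other. There is a $\delta \in [\delta_1,\delta_0]$ such that no
distance between atoms lies in $(\delta, 100\delta]$. So the atoms fall into
fewer than $N$ groups, of diameter at most $\delta$ and at mutual distance
greater than $100\delta$. Choose one atom in each group, and let $p(i)$ be the
chosen atom in the group of $x_i^k$. Put
\[
\beta' = \sum_i m_i^k \delta_{p(i)}, \qquad
\beta'' = \sum_i m_i^k \delta_{y_i}, \qquad
y_i = \exp_{p(i)} \left( 2 \exp_{p(i)}^{-1} x_i^k \right).
\]
Then $\beta' \in C_k$. There is also a $\nu = \sum_i \nu_i \in C_k$, where
$\nu_i$ has mass $m_i^k$ and is supported in $B(y_i,r_k)$. By Lemma
\ref{labels}.b, an optimal plan from $\beta'$ to $\nu$ respects the groups. So
the midpoint of $\beta'$ and $\nu$ is $\sum_i (h_{p(i)})_* \nu_i$. It lies in
$C_k$ and is within $W_\infty$-distance $\frac23 r_k$ of $\beta^k$, which
contradicts (\ref{worst}).

After passing to a subsequence, we can thus assume that
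$x_i^k \rightarrow x_i$, with the $x_i$'s distinct. We now apply Subsection
\ref{subsection3.2}, with the masses $m_i^k$. For $0 \le j \le N$, let $(S_j)$
be the following statement: for any distinct base points, the family of $N$
clusters with $K_i = \{0\}$ for $i \le j$, and $K_i$ the unit ball for $i > j$,
is attainable. Statement $(S_0)$ holds by the definition of $r_k$. Proposition
\ref{shrink}, with all clusters except the $j$-th one being passive, shows that
$(S_{j-1})$ implies $(S_j)$. From $(S_N)$, there are measures $\mu^k \in C_k$
with
\begin{equation}
W_\infty \Big( \mu^k, \sum_i m_i^k \delta_{x_i} \Big) = o(r_k).
\end{equation}

It remains to pass from $x_i$ to $x_i^k$. Fix $\delta > 0$ much smaller than
the injectivity radius and the distances between the $x_i$'s. Choose
$t_k > 0$ with $t_k \rightarrow 0$ and
$\max_i d(x_i,x_i^k) \le \delta t_k$. Put
$y_i^k = \exp_{x_i} \left( t_k^{-1} \exp_{x_i}^{-1} x_i^k \right)$. Choose
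$\nu^k \in C_k$ within $W_\infty$-distance $r_k$ of
$\sum_i m_i^k \delta_{y_i^k}$. By Lemma \ref{labels}.b, for large $k$ an
optimal plan from $\mu^k$ to $\nu^k$ respects the labels. The time-$t$ point of
a short geodesic depends on the initial point with Lipschitz constant $O(1)$,
and on the final point with Lipschitz constant $O(t)$. So the time-$t_k$ point
of a geodesic in $C_k$ from $\mu^k$ to $\nu^k$ is within $W_\infty$-distance
$o(r_k) + O(t_k r_k)$ of $\beta^k$. This contradicts (\ref{worst}).
\end{proof}

\noindent
{\it Proof of Theorem \ref{sets} : } Proposition \ref{construct}.a shows that
(1) implies (2). Clearly (2) implies (3). Proposition \ref{atoms} shows that
(3) implies (1). \qed

\medskip
\noindent
{\it Proof of Theorem \ref{main} : } The converse statement follows from
Proposition \ref{construct}.b and, when $\Ric \ge 0$, from the convexity of the
entropy.

Suppose that $M$ has no Ricci weight and that $F$ is nonconstant, lower
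semicontinuous, regular and convex. Let $\mu_*$ be a minimizer of $F$. Put
$\lambda_* = \sup F \in (F(\mu_*), \infty]$. The sublevel sets of $F$ are
closed and convex.

For each $\epsilon > 0$, there is a $\lambda < \lambda_*$ such that
$\{F \le \lambda\}$ is $\epsilon$-dense. If $\lambda_* = \infty$ then this is
the regularity of $F$. If $\lambda_* < \infty$, take any $\mu \in P(M)$ and a
geodesic from $\mu$ to $\mu_*$ along which the convexity inequality holds. Its
time-$t$ point is within $W_\infty$-distance $t \diam(M)$ of $\mu$, and has
$F \le (1-t) \lambda_* + t F(\mu_*) < \lambda_*$.

By Proposition \ref{atoms}, for each $N$ there is a $\lambda_N < \lambda_*$
such that $F \le \lambda_N$ on $P_N(M)$. We show by induction that in fact
$F \le \lambda_1$ on $P_N(M)$. Let $N \ge 2$. Write a measure with $N$ atoms as
$m \delta_{x_1} + \beta$, where $\beta$ is supported on the set $Z$ of the
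other $N-1$ atoms. The function
\[
g(x) = F(m \delta_x + \beta)
\]
is bounded and lower semicontinuous on $M$.

If $\gamma$ is a sufficiently short geodesic near a given point of $M-Z$ then
by Lemma \ref{labels}.b, the curve $m \delta_{\gamma(t)} + \beta$ is the only
minimizing geodesic between its endpoints. So $g$ is convex along geodesics in
$M-Z$. Being bounded, it is constant along each complete geodesic that misses
$Z$. For almost every $x$, almost every geodesic through $x$ misses $Z$. For
such an $x$, the function $g$ equals $g(x)$ on a dense set, and lower
semicontinuity gives $g \le g(x)$ on $M$. Hence $g = \sup g$ almost everywhere.

Take $z \in Z$, and a small vector $v \in T_zM$ with
$g(\exp_z v) = g(\exp_z(v/2)) = \sup g$. Again by Lemma \ref{labels}.b, the
curve $m \delta_{\exp_z(tv)} + \beta$ is the only minimizing geodesic between
its endpoints. So $\sup g \le \frac12 (g(z) + \sup g)$, i.e. $\sup g \le g(z)$.
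Since $m \delta_z + \beta \in P_{N-1}(M)$, we have $g(z) \le \lambda_1$. This
completes the induction.

Finitely supported measures are dense in $P(M)$, so
$F \le \lambda_1 < \lambda_*$ everywhere. This contradicts the definition of
$\lambda_*$. \qed

\medskip
\noindent
{\it Proof of Corollary \ref{corollary} : } By Theorem \ref{main}, it suffices
to show that if $M$ has a Ricci weight $u$ then $\Ric \ge 0$. If $M$ is
homogeneous then the average of $u$ over the isometry group is a constant Ricci
weight, so $\Ric \ge 0$.

In general, we can integrate (\ref{weight}) over the unit tangent bundle,
against a nonnegative smooth function pulled back from $M$. As the geodesic
flow preserves the Liouville measure, the result is that
$\triangle u + \frac1n \Scal \cdot u \ge 0$ in the sense of distributions. If
$\Scal \le 0$ then $u$ is subharmonic. Hence it is constant, and $\Ric \ge 0$.
Finally, an Einstein manifold has $\Ric \ge 0$ or $\Scal < 0$. \qed

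\begin{remark}
Two questions are left open. We do not know whether regularity in Theorem
\ref{main} can be replaced by the assumption that $\{F < \infty\}$ is dense in
$P(M)$. We also do not decide which manifolds carry a nonconstant convex
functional in the borderline case, when a Ricci weight exists but neither of
the sufficient conditions in Theorem \ref{main} holds.
\end{remark}

\subsection{Bounded perturbations of the entropy}

If $F$ is known to have the same growth as the entropy then the rearrangement
is not needed, and the use of ellipsoids gives a sharp constant. Say that $F$
is {\em $\kappa$-convex} if it satisfies the definition of convexity with the
term $-\frac{\kappa}{2} t(1-t) W_2^2(\mu_0,\mu_1)$ added to the right-hand
side. As usual, $\Ent = \infty$ on measures that are not absolutely continuous.

\begin{proposition}
Let $\kappa \in \R$. There is a $\kappa$-convex functional $F$ with
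$\Ent - A \le F \le \Ent + A$, for some constant $A$, if and only if there is a
continuous function $V$ on $M$ such that
\begin{equation} \label{BE}
(V \circ \gamma)'' + \Ric(\gamma',\gamma') \ge \kappa |\gamma'|^2
\end{equation}
in the sense of distributions, along every geodesic $\gamma$.
\end{proposition}
\begin{proof}
If (\ref{BE}) holds then by (\ref{jacobian}), the function
$V \circ \gamma - n \log \ell$ has second derivative at least
$\kappa |\gamma'|^2$. So $F(\mu) = \Ent(\mu) + \int_M V d\mu$ is
$\kappa$-convex.

Conversely, given $F$, put
\[
V(x) = \sup_{E \in {\mathcal E}_x} \, \limsup_{r \rightarrow 0}
\Big( n \log r + \inf \{ F(\mu) : \supp(\mu) \subset \exp_x(rE) \} \Big).
\]
The least entropy of a measure supported on a compact set $\Omega$ is
$-\log \vol(\Omega)$. Hence $V$ is bounded.

Let $\gamma$ be a geodesic of small length $h$, and let $0<t<1$. Given
$E \in {\mathcal E}_{\gamma(t)}$, define $E_0$ and $E_1$ by
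(\ref{ellipsoids}). Given $\theta \in (0,1)$ and $r > 0$, put
$r_0 = \theta (1-t) r / j_0(t)$ and $r_1 = \theta t r / j_1(t)$. Suppose that
$\mu_i$ is supported in $\exp_{\gamma(i)}(r_i E_i)$. By (\ref{midpoint}), if
$r$ is small then the time-$t$ point of any minimizing geodesic from $\mu_0$ to
$\mu_1$ is supported in $\exp_{\gamma(t)}(rE)$. Also,
$W_2(\mu_0,\mu_1) = h + O(r)$. We apply the $\kappa$-convexity of $F$, let
$r \rightarrow 0$ and $\theta \rightarrow 1$, and take the supremum over $E$.
This gives
\begin{align*}
V(\gamma(t)) \le \: & (1-t) \left( V(\gamma(0)) + n \log \frac{j_0(t)}{1-t}
\right) + t \left( V(\gamma(1)) + n \log \frac{j_1(t)}{t} \right) \\
& - \frac{\kappa}{2} t(1-t) h^2.
\end{align*}
As in the proof of Lemma \ref{criterion}, equation (\ref{j1}) implies that $V$
is Lipschitz, and then (\ref{j2}) implies (\ref{BE}).
\end{proof}

Thus any modulus of convexity that can be reached by a bounded perturbation of
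the entropy can already be reached by changing the reference measure to
$e^{-V} \dvol$.

\end{document}
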